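\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{const}[theo]{Constraint}
\newtheorem{hypo}[theo]{Hypothesis}
\newcommand{\TTT}{\mathbb T}\newcommand{\CCC}{\mathbb C}
\newcommand{\XX}{\mathcal X}\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}\newcommand{\NN}{\mathcal N}
\newcommand{\PX}{\Pi_{\mathcal X}}\newcommand{\gA}{\mathfrak A}
\newcommand{\tC}{\mathtt C}\newcommand{\tG}{\mathtt G}
\newcommand{\tm}{\mathtt m}\newcommand{\tn}{\mathtt n}
\newcommand{\bg}{\mathbf g}\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}\newcommand{\ba}{\mathbf a}
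\newcommand{\bv}{\mathbf v}\newcommand{\be}{\mathbf e}
\newcommand{\al}{\alpha}\newcommand{\ka}{\kappa}
\newcommand{\g}{\gamma}\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}

\begin{document}
\title{\bf Invariant KAM tori for tame vector fields\\
with optimal loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many derivatives the abstract KAM theorem of Corsi, Feola and
Procesi really needs. The answer depends on the size $K^\mu$ of the
approximate inverse at scale $K$, and on an exponent $\al<1$ measuring its
failure to be tame. We lower the required regularity for every $\al$, from
order $\mu(1-\al)^{-2}$ to order $\mu(1-\al)^{-1}$, and show that the new
bound is optimal up to a factor $3$. We also determine the best coefficient
of $\mu$ in the loss of derivatives from the vector field to the torus: it
is $4$ for $\al\le1/2$ and $1/(\al(1-\al))$ for $\al\ge1/2$. If estimates of
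multiscale type hold in a whole neighbourhood, the same number is the exact
threshold for the existence of the torus.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the regularity needed to construct finite dimensional
invariant tori by a KAM or Nash--Moser iteration. We use Moser's setting
\cite{Mo}. The variables are $(\theta,y,w)\in\TTT^d\times\CCC^{d_1}\times\ell_p$,
where $\ell_p$ is a scale of Hilbert spaces, and the vector field is
\[
F=N_0+G,\qquad N_0=\omega\cdot\del_\theta+\Omega w\,\del_w .
\]
The field $G$ may lose $\nu$ derivatives and is almost tangent to the torus
$y=w=0$. One looks for coordinates in which this torus is exactly invariant.

Each step of the iteration solves a linear equation with small divisors. For
PDEs this is often possible only after a truncation at some frequency $K$.
In a low norm $p_1$ and a high norm $p_2=p_1+\Delta$, the solution $g$ with
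datum $f$ then satisfies
\begin{equation}\label{intro}
|g|_{p_1}\lesssim K^\mu|f|_{p_1},\qquad
|g|_{p_2}\lesssim K^\mu\big(|f|_{p_2}+K^{\al\Delta}\,\Gamma\,|f|_{p_1}\big),
\end{equation}
where $\Gamma\ge1$ is the high norm of the current vector field. Reducibility
gives $\al=0$. Multiscale analysis \cite{BB,BCP} gives $0<\al<1$, with the sum
$K^{\al\Delta}+\Gamma$ in place of the product. We call this the
\emph{additive case}.

Sharp results are available when more is known about the linear equation.
For finite dimensional problems, in which it has constant coefficients, see
\cite{Po,Pa} and the paradifferential approach of \cite{AS}. If the
linearized operator has a tame right inverse of fixed order in a whole
neighbourhood, the nonlinear problem loses no more derivatives than the
linear one, by H\"ormander \cite{Ho} and Baldi--Haus \cite{BH}. Ekeland and
S\'er\'e \cite{ES} treat Galerkin inverses of fixed order too, without using
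second derivatives. {\L}ojasiewicz and Zehnder \cite{LZ} allow a loss
proportional to the index of the norm, and give a counterexample at the
critical rate.

None of these results applies under \eqref{intro} alone. Abstract theorems
for truncated inverses begin with Berti, Bolle and Procesi \cite{BBP}. Berti,
Corsi and Procesi \cite[Theorem 4.2]{BCP} treat the additive case with
$\al<1/4$ and $\Delta\ge12\mu+10\nu+6$, and Corsi and Montalto \cite{CM} allow
$\al<1/3$. The most general result we know is the theorem of Corsi, Feola and
Procesi \cite[Theorem 2.25]{CFP}, which covers every $\al<1$ and a wide class
of normal forms. With $\ka_0:=\mu+\nu+4$, its constraints force
\begin{equation}\label{old}
\Delta>\ka_0\max\big\{8,\ 2+(1-\sqrt\al)^{-2}\big\};
\end{equation}
see Lemma \ref{lem:old}. We know of no earlier work that determines the
necessary regularity under \eqref{intro}.

\medskip
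\emph{Description of the paper.} Our results involve two functions:
\begin{equation}\label{LS}
\Lambda(\al):=\begin{cases}4,&\al\le\frac12,\\[2pt]
\frac1{\al(1-\al)},&\al\ge\frac12,\end{cases}
\qquad
\Sigma(\al):=\begin{cases}3+2\sqrt2,&\al\le\frac13,\\[2pt]
3+\frac3{1-\al},&\al>\frac13.\end{cases}
\end{equation}
One has $\Sigma<3\Lambda$, and $\Sigma(\al)\ka_0$ is smaller than the right
side of \eqref{old} for every $\al$. At $\al=0.9$, for instance, the
coefficient drops from more than $381$ to $33$. Informally, we prove the
following.

\begin{theorem}
Let $G$ be tame up to order $q=p_2+3$ and close enough to being tangent to the
torus. Assume that the truncated equations are solved accurately enough, with
the bounds \eqref{intro}.
\begin{enumerate}
\item If $\Delta>\Sigma(\al)\ka_0$, there is an invariant torus for all
parameters satisfying one non-resonance condition per scale. In the additive
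case $\Delta>(\Lambda(\al)+2)\ka_0$ is also sufficient.
\item Given $D>\Lambda(\al)\ka_0$, the torus has Sobolev regularity $q-D$ if
$\Delta$ is large enough. For $\al\le1/3$, $\Delta>6\ka_0$ is enough.
\item In the additive case, if the linearized equations can be solved in a
whole neighbourhood, $\Delta>\Lambda(\al)\ka_0$ is sufficient.
\item Each of these statements fails if the coefficient of $\ka_0$ in the
bound on $\Delta$ (items 1, 3) or on $D$ (item 2) is taken below
$\Lambda(\al)$.
\end{enumerate}
\end{theorem}

The precise statements are Theorem \ref{main}, Corollary \ref{cor}, and
Theorems \ref{unif} and \ref{counter}. We also show that an approximate
inverse with relative error $K^{-\eta}$ is good enough for \emph{every}
$\eta>0$, whereas \cite{CFP} needs $\eta>1+\ka_0/(1-\al)$. There are three
ingredients.

\smallskip\noindent
{\bf A delayed homological equation.} With scales $K_{n+1}=K_n^\chi$, the high
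norm grows like $K_n^b$, where $b\approx\ka_0\chi/(\chi-1)$. Since
$\al\chi\le1$, this already costs $\ka_0/(1-\al)$ derivatives. The product in
\eqref{intro} then requires $(1-\al\chi)\Delta\ge b$, which costs a second
factor $(1-\al)^{-1}$. We solve the $n$-th equation with the coefficients of
an earlier iterate $F_{n-\tm}$. It is close enough to $F_n$ in low norm, and
the requirement becomes $(1-\al\chi)\Delta\ge b\chi^{-\tm}$. This adapts the
idea of Nash and H\"ormander \cite{Ho} of linearizing at a smoothed point.

\smallskip\noindent
{\bf Several corrections at each scale.} We use the same linear operator a
bounded number of times before increasing $K$. This is a finite version of
the Picard iteration of \cite{BBP}. The high norm pays the factor $K^{\ka_0}$
only once, and no further condition is imposed on the parameters.

\smallskip\noindent
{\bf An example indexed by a tree.} For the lower bound we build a linear
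equation whose unknowns correspond to all possible sequences of scales. A
solution is a flow from the root of a tree to infinity. We show that every
branch meets expensive edges at bounded intervals, and conclude by a cut-set
argument in the style of Nash-Williams \cite{NW}.

\smallskip
Section \ref{setting} contains the setting and the results. Section
\ref{expo} discusses the exponents, Section \ref{example} gives the example
and the limits of our results, and Section \ref{proof} proves convergence.

\section{Functional setting and main result}\label{setting}

We work in the finitely differentiable case of the framework of \cite{CFP}.
The properties of that framework used in the proofs are collected in
Hypothesis \ref{hyp}.

\subsection{The phase space}

Let $\ell_p$ be a scale of Hilbert spaces as in \cite[Hypothesis 2.1]{CFP},
with the exponential weight fixed. The model is
$\|w\|_{\ell_p}^2=\sum_j\mathsf w_j^2k_j^{2p}|w_j|^2$, with weights
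$\mathsf w_j>0$ and frequencies $k_j\ge1$. Fix $\nu\ge0$, $p_0>d/2$ and
$p_1\ge p_0+\nu+1$. Vector fields are defined in a neighbourhood of radius
$r\le r_0$ of the torus $\iota_0(\theta):=(\theta,0,0)$, with $w$ measured in
$\ell_{p_1}$. For maps on $\TTT^d$, $\|\cdot\|_p$ is the norm of $H^p$ on the
components $\theta,y$, and of
$H^p(\TTT^d;\ell_{p_0})\cap H^{p_0}(\TTT^d;\ell_p)$ on the component $w$.

All objects are Lipschitz families over a compact set $\OO\subseteq\OO_0$ of
parameters. Given $\g>0$, all norms are the $\g$-weighted Lipschitz norms on
the set at hand. They do not increase when $\OO$ or $r$ shrinks, and we omit
both from the notation.

Following \cite[Definition 2.13]{CFP}, a field $Z$ is \emph{$C^k$-tame up to
order $q$}, with non-decreasing constants $C_p(Z)$, if
\begin{align*}
\|d^m_{y,w}Z(\Phi)[h_1,\dots,h_m]\|_p\le{}&
\big(C_p(Z)+C_{p_0}(Z)\|\Phi\|_{p+\nu}\big)\prod_j\|h_j\|_{p_0+\nu}\\
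&+C_{p_0}(Z)\sum_j\|h_j\|_{p+\nu}\prod_{i\ne j}\|h_i\|_{p_0+\nu}
\end{align*}
for $m\le k$, $p_0\le p\le q$ and all maps $\Phi$ close to the identity in the
norm $p_1$. These constants are subadditive. An upper bound on $C_p(Z)$ means
that they can be chosen so as to satisfy it.

\subsection{Normal form decomposition}

Fix the following data, as in \cite[Definitions 2.17--2.20]{CFP}.
\begin{itemize}
\item A decomposition $\NN\oplus\XX\oplus\mathcal R$ of the vector fields.
Here $\XX$ consists of the Taylor terms, of degree at most $\tn$ in $(y,w)$,
that are to be removed. If $\PX F=0$, then $\iota_0$ is invariant for $F$.
\item A linear space $\EE$ of fields, for instance the Hamiltonian or the
reversible ones, and the space $\BB\subset\XX$ of bounded regular fields $g$
whose flow $\Phi^t_g$ preserves $\EE$. We fix the sign of the bracket by
$\frac d{dt}(\Phi_g^t)_*Z=(\Phi_g^t)_*[g,Z]$. One has $[\BB,\EE]\subset\EE$.
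\item Norms $|\cdot|_p$ and smoothing projections $\Pi_K$ on $\XX\cap\EE$ and
on $\BB$. Both $\PX$ and $\Pi_K$ preserve $\EE$.
\item A diagonal field $N_0\in\NN\cap\EE$: the map $[\,\cdot\,,N_0]$ sends
$\BB$ into $\XX$ and commutes with $\Pi_K$.
\end{itemize}

\begin{hypo}\label{hyp}
There is a constant $\tC$ with the following properties. Let $f\in\XX\cap\EE$,
let $Z\in\EE$ be $C^k$-tame with $k\ge\tn$, and let $g\in\BB$ with $\Pi_Kg=g$
for some $K$. Let $p\ge p_1$ and $s\ge0$, all tameness constants having index
at most $q$.
\begin{enumerate}
\item[\rm(H1)] $|\Pi_Kf|_{p+s}\le\tC K^s|f|_p$ and
$|f-\Pi_Kf|_p\le\tC K^{-s}|f|_{p+s}$, and likewise on $\BB$. Moreover
$C_{p+s}(\Pi_Kf)\le\tC K^sC_p(f)$.
\item[\rm(H2)] $f$ is $C^j$-tame for all $j$, with $C_p(f)\le\tC|f|_p$. Moreover
\[
C_p(\PX Z)\le\tC\,C_p(Z),\quad|\PX Z|_{p_1}\le\tC\,C_{p_1}(Z),\quad
|\PX Z|_p\le\tC\,C_{p+1}(Z).
\]
\item[\rm(H3)] $[g,Z]$ is $C^{k-1}$-tame, and
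$C_p([g,Z])\le\tC\big(C_{p+1}(Z)|g|_{p_1}+C_{p_1}(Z)|g|_{p+\nu+1}\big)$.
\item[\rm(H4)] If $|g|_{p_1}$ is small and $0\le t\le1$, then $(\Phi^t_g)_*Z$
is $C^k$-tame on a domain whose radius is smaller by $\tC|g|_{p_1}r_0$, and
\[
C_p((\Phi_g^t)_*Z)\le(1+\tC|g|_{p_1})\,C_p(Z)+\tC\,C_{p_1}(Z)|g|_{p+\nu+1}.
\]
\item[\rm(H5)] On bounded sets of the phase space modelled on $\ell_p$, the
$C^2$ norm of $g$ is $O(|g|_{p+2})$. If $|g|_{p_1}$ and
$\|\iota-\iota_0\|_{p_1}$ are small, then
$\|\Phi_g^{-1}\circ\iota-\iota\|_p\le\tC(|g|_p+|g|_{p_1}\|\iota-\iota_0\|_p)$.
\end{enumerate}
\end{hypo}

With one exception, these properties are contained in \cite[Definition 2.18,
Lemmas B.1 and B.3, Remarks B.2 and B.4]{CFP}. The exception is the last
inequality in (H2). In \cite{CFP} its role is played by conditions included in
the homological equation. It is proved for the reversible and Hamiltonian
examples of that paper in \cite[Lemmas 4.2, 4.9, 4.13]{CFP}, in the last case
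for adjoint-tame constants.

\subsection{Main result}

Fix $\mu\ge0$, $0\le\al<1$, $\eta>0$, $\beta\in\{0,1\}$ and $p_2>p_1$. Set
\[
\Delta:=p_2-p_1,\qquad q:=p_2+3,\qquad\ka_0:=\mu+\nu+4 .
\]

\begin{defi}[{\bf Homological equation}]\label{hom}
Let $F=N_0+G\in\EE$ and $\Gamma_p:=1+\g^{-1}C_p(G)$. The set $\OO$
\emph{satisfies the homological equation for $(F,K)$} if the following holds.
For each $f\in\XX\cap\EE$ with $\Pi_Kf=f$ there is $g\in\BB$ with $\Pi_Kg=g$
such that $g$ and
\begin{equation}\label{u}
u:=f+\Pi_K\PX[g,\PX^\perp F]
\end{equation}
satisfy
\begin{gather}
\g|g|_{p_1}\le\tC K^\mu\Gamma_{p_1}|f|_{p_1},\qquad
|u|_{p_1}\le\tC K^{-\eta}|f|_{p_1},\label{homlow}\\
\g|g|_{p_2}+|u|_{p_2}\le\tC K^\mu\Big(\Gamma_{p_1}|f|_{p_2}
+\big(\Gamma_{p_2}+K^{\al\Delta}\Gamma_{p_2}^\beta\big)|f|_{p_1}\Big).
\label{homhigh}
\end{gather}
\end{defi}

The estimates of \cite{CFP} correspond to $\beta=1$, and the additive case to
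$\beta=0$. For $\al=0$ the two are equivalent.

\begin{const}[{\bf The exponents}]\label{con}
We fix $\ka>\ka_0$, $\chi>1$, an integer $\tm\ge0$, and $a,b$ with
$a+b=\Delta$, such that
\begin{align}
b&>\ka\chi/(\chi-1),\label{c1}\\
a&>\ka(\chi+\chi^{\tm+1}),\label{c2}\\
(1-\al\chi)\Delta&\ge\beta\,b\,\chi^{-\tm},\label{c3}\\
\eta&>(1-1/\chi)\,a.\label{c4}
\end{align}
\end{const}

From now on, $C$ denotes constants depending only on these exponents and on
$\tC$. In particular they do not depend on $\g$ or on the size of $N_0$.

\begin{theo}[{\bf Abstract KAM}]\label{main}
Assume Hypothesis \ref{hyp} and Constraint \ref{con}. There is $\tC_*$,
depending only on the exponents and on $\tC$, with the following property.
Let $F_0=N_0+G_0\in\EE$, with $G_0$ a $C^{\tn+2}$-tame field up to order $q$.
Let $\tG\ge1$ and $K_0>1$ satisfy
\begin{equation}\label{small}
C_q(G_0)\le\g\tG,\qquad K_0^{\ka-\ka_0}\ge\tC_*\tG^2,\qquad
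|\PX G_0|_{p_1}\le\g\tG K_0^{-a/\chi}.
\end{equation}
Set $K_n:=K_0^{\chi^n}$ and $\HH_0:=\mathrm{id}$. Given $F_0,\dots,F_n$ and
$\OO_n$, let $\OO_{n+1}\subseteq\OO_n$ be any compact set satisfying the
homological equation for $(F_{\max\{n-\tm,0\}},K_n)$.

Then there is a finite composition $\Phi_{n+1}$ of time-one flows of fields in
$\BB$, defined over $\OO_{n+1}$, such that $\HH_{n+1}:=\Phi_{n+1}\circ\HH_n$
and $F_{n+1}:=(\HH_{n+1})_*F_0\in\EE$ have the following properties.
\begin{itemize}
\item[\bf(i)] For all $n$, $|\PX F_n|_{p_1}\le\g\tG K_n^{-a/\chi}$, and
\[
C_q(F_n-N_0)\le C\g\tG K_n^{b/\chi},\qquad
C_{p_1+1}(F_{n+1}-F_n)\le C\g\tG K_n^{\ka-a/\chi}.
\]
\item[\bf(ii)] Over $\OO_\infty:=\bigcap_n\OO_n$, the maps $\HH_n$ converge to
a change of variables $\HH_\infty$. On the domain of radius $r_0/2$, the field
$F_\infty:=(\HH_\infty)_*F_0$ satisfies
\[
\PX F_\infty=0,\qquad C_{p_1+1}(F_\infty-F_0)\le C\g\tG K_0^{\ka-a/\chi}.
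\]
\item[\bf(iii)] The torus $\iota_\infty:=\HH_\infty^{-1}\circ\iota_0$ is
invariant for $F_0$, and $\|\iota_\infty-\iota_0\|_p<\infty$ for all
$p<q-b-\ka\chi$.
\end{itemize}
\end{theo}

The proof is in Section \ref{proof}. Observe that \eqref{small} can be met as
soon as $\g^{-1}|\PX G_0|_{p_1}$ is smaller than a fixed negative power of
$\tC_*\tG^2$.

\begin{coro}\label{cor}
In items (a) and (b) assume $\eta\ge(1-\al)\Delta$.
\begin{itemize}
\item[\rm(a)] Constraint \ref{con} can be satisfied whenever
$\Delta>\Sigma(\al)\ka_0$.
\item[\rm(b)] Let $D>\Lambda(\al)\ka_0$. For $\Delta$ large enough it can be
satisfied with $b+\ka\chi<D$, so that $\iota_\infty$ has regularity $q-D$. It
suffices that $\Delta>6\ka_0$ if $\al\le1/3$, and that
$\Delta>(\Lambda(\al)+2)\ka_0$ if $\beta=0$.
\item[\rm(c)] For every $\eta>0$ it can be satisfied for all large $\Delta$,
with $a$ independent of $\Delta$.
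\end{itemize}
\end{coro}

Condition \eqref{c2} keeps each step inside the region where a single linear
operator is a good approximation. It can be relaxed if the linear equation is
solvable everywhere.

\begin{theo}[{\bf Uniform case}]\label{unif}
Let $\beta=0$ and $\rho>0$. Suppose that $\OO_0$ satisfies Definition
\ref{hom}, with $F$ in place of $\PX^\perp F$ in \eqref{u}, for all $K\ge K_0$
and all $F$ obtained from $F_0$ by finitely many time-one flows of fields
$g_i\in\BB$ with $\sum_i|g_i|_{p_1+\nu+3}\le\rho$. Then Theorem \ref{main}
holds with $\OO_n=\OO_0$, with $\tC_*$ depending also on $\rho$, and with
\eqref{c2} replaced by $a>\ka\chi$.

In particular, if $\eta\ge(1-\al)\Delta$, it applies whenever
$\Delta>\Lambda(\al)\ka_0$, and $b+\ka\chi$ can be taken arbitrarily close to
$\Lambda(\al)\ka_0$.
\end{theo}

\section{Mel'nikov conditions and choice of the exponents}\label{expo}

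For a triangular decomposition, the proof of \cite[Proposition 3.5]{CFP}
builds a linear approximate right inverse of the operator in \eqref{u} from
the Mel'nikov conditions \cite[Definition 3.4]{CFP}. The bounds obtained there
hold for an arbitrary right side. They give Definition \ref{hom} with
$\beta=1$ and the same $\mu,\al$; our $\eta$ is called $\eta-\mu$ there. Thus
Theorem \ref{main} needs one Mel'nikov condition per scale, as does
\cite{CFP}, and the exponents can be compared directly.

\begin{lemma}\label{lem:old}
Constraint 2.21 of \cite{CFP} implies \eqref{old} and, in our notation,
$\eta>1+\ka_0/(1-\al)$.
\end{lemma}

\begin{proof}
That constraint asks for $1<\chi<2$, $\al\chi<1$, and numbers $\ka_1,\ka_2$
satisfying, among other conditions,
\begin{gather*}
\ka_1>\frac{\ka_0}{\chi-1},\qquad\ka_2>\frac{2\ka_0}{2-\chi},\qquad
(1-\al\chi)\ka_2>(1+\al)\ka_0+(2-\chi)\ka_1,\\
\Delta>\ka_0+\chi\ka_2+\ka_1,\qquad\eta>(\chi-1)\ka_2+1 .
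\end{gather*}
Hence $\Delta/\ka_0>1+\frac{2\chi}{2-\chi}+\frac1{\chi-1}\ge8$, the minimum
being at $\chi=4/3$. The first and third inequalities give
$(\chi-1)(1-\al\chi)\ka_2>\ka_0$, which proves the bound on $\eta$. Finally
$(\chi-1)(1-\al\chi)/\chi\le(1-\sqrt\al)^2$ and $\ka_1>\ka_0$, so
$\Delta/\ka_0>2+(1-\sqrt\al)^{-2}$.
\end{proof}

For $\al<2/5$ we have $\Sigma(\al)<8$. For $\al\ge2/5$ we have
$(1-\sqrt\al)^{-2}>4/(1-\al)$. So $\Sigma(\al)\ka_0$ is always below the bound
\eqref{old}. We shall also use the identity
\begin{equation}\label{inf}
\Lambda(\al)=\inf_{\al<t<1}\frac1{t(1-t)}
=\inf_{\chi>1,\ \al\chi<1}\Big(\frac\chi{\chi-1}+\chi\Big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition \eqref{c3} implies $1-1/\chi\le1-\al$. So in (a) and (b) condition
\eqref{c4} is automatic. Throughout, $\ka$ is slightly larger than $\ka_0$.

(a) If $\al\le1/3$, take $\tm=0$, $\chi=1+1/\sqrt2$ and $b=(\sqrt2-1)\Delta$.
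Both \eqref{c1} and \eqref{c2} reduce to $\Delta>(3+2\sqrt2)\ka$, and
\eqref{c3} follows from $1-\chi/3>\sqrt2-1$.

If $\al>1/3$, put $\e:=1-\al$ and $1/\chi:=1-2\e/3$. Then
\[
\chi<\tfrac95,\qquad\tfrac\chi{\chi-1}=\tfrac3{2\e},\qquad
1-\al\chi=\tfrac{\chi\e}3 .
\]
Write $\Delta=(3+3/\e)\ka'$ with $\ka'>\ka$, and take $b=3\ka'/(2\e)$, so that
\eqref{c1} holds. Let $Y:=\frac3{2\e}+3-\chi>\chi$, and let $\tm$ be the
largest integer with $\chi^{\tm+1}\le Y$. Since $a=\ka'(\chi+Y)$, \eqref{c2}
holds. Condition \eqref{c3} follows from $(1+\e)\chi^{\tm+1}\ge3/(2\e)$. As
$\chi^{\tm+2}>Y$, it remains to note that
\[
\tfrac{2\e}3(1+\e)Y=(1+\e)\big(1+\tfrac{2\e}3(3-\chi)\big)
\ge1+\tfrac95\e\ge1+\tfrac{2\e}3\chi=\chi .
\]

(b) Take $\tm=0$ and $b$ slightly larger than $\ka\chi/(\chi-1)$. By
\eqref{inf} we can choose $\chi$ with $\al\chi<1$ and $b+\ka\chi<D$. Then
\eqref{c2} and \eqref{c3} hold for large $\Delta$. If $\al\le1/3$ or
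$\beta=0$, take instead $\chi=\min\{2,1/\al\}$, for which
$\chi/(\chi-1)+\chi=\Lambda(\al)$. Then \eqref{c2} holds for
$\Delta>(\Lambda(\al)+2)\ka_0$. Condition \eqref{c3} is trivial if $\beta=0$,
and follows from $b\le\Delta/3$ if $\al\le1/3$.

(c) Given $\chi$ close to $1$, let $\tm\ge0$ be the least integer with
$\chi^{-\tm}\le1-\al\chi$, and put $a:=2\ka(\chi+\chi^{\tm+1})$. Then
\eqref{c2} and \eqref{c3} hold for all $\Delta>a$. Since
$\chi^\tm\le\chi/(1-\al\chi)$, the number $a$ stays bounded as $\chi\to1$. Fix
$\chi$ so that \eqref{c4} holds. Then \eqref{c1} holds for large $\Delta$.
\end{proof}

\section{Optimality}\label{example}

\subsection{An example}

We take $d=1$, $d_1=0$, $\nu=0$, a single value of the parameter, and
$N_0=\del_\theta$. Let $\XX=\BB=\{f(\theta)\del_w\}$, with norms
$|f|_p=\|f\|_p$. The projection $\Pi_K$ keeps the frequencies at most $K$,
both in $\theta$ and in $\ell_p$. The changes of variables are the
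translations $w\mapsto w+g(\theta)$, as in \cite[Section 4.1]{CFP}.

\begin{theo}\label{counter}
Let $0\le\al<1$, $\mu>\al p_1$ and $p_1\le p\le q$, and suppose that
\[
q-p<\Lambda(\al)\,\mu .
\]
There are a scale of weighted sequence spaces, an operator $L$ bounded on
$\ell_{p'}$ for $0\le p'\le q$, and a vector $\bv\in\bigcap_{p'}\ell_{p'}$,
such that for all small $\g>0$ and all $\e>0$ the field
\[
F_0=\del_\theta+\g(Lw-\e\bv)\,\del_w
\]
has the following properties.
\begin{itemize}
\item[\rm(a)] Definition \ref{hom} holds with $u=0$ and $\beta=0$, for all
$K\ge3$, all $p_2\in(p_1,q]$, and all translates of $F_0$. The same is true of
its variant in Theorem \ref{unif}.
\item[\rm(b)] No orbit of $F_0$ is bounded in $\ell_p$.
\end{itemize}
\end{theo}

The perturbation is affine and tame up to order $q$, with $\tG$ independent of
$\g$ and of $\e\le1$. So \eqref{small} holds for $K_0$ large and $\e$ small.
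Here $\ka_0=\mu+4$, and $\mu$ may be arbitrarily large. Taking $p=p_1$ shows
that no coefficient below $\Lambda(\al)$ is admissible in Corollary
\ref{cor}(a) or in Theorem \ref{unif}. Taking $q$ large shows the same for the
loss $D$ in Corollary \ref{cor}(b).

\begin{proof}
Put $S:=q-p_1$ and $D:=q-p\le S$. Choose $\lambda>1$ close to $1$ and
$\delta>0$ small, so that $\mu':=\mu/\lambda$ and $\al':=\al/\lambda$ satisfy
\begin{equation}\label{delta}
\delta<\mu',\qquad D\le(\mu'-\delta)\Lambda(\al').
\end{equation}

\emph{The operator.} Consider the tree whose nodes are the finite increasing
sequences in $\{\lambda^j:j\ge0\}$ that start with $1$. Its root is $o=(1)$,
and the children of a node are obtained by appending one term. Let $x_\sigma$
be the last term of $\sigma$. Set $h_o:=0$ and, for a child $\tau$ of $\sigma$,
\[
z_\tau:=\max\{x_\sigma,\al'x_\tau\},\qquad
h_\tau:=h_\sigma+\mu'x_\tau+S(z_\tau-x_\sigma).
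\]
Let $\mathcal V$ and $\mathcal U$ be the scales with orthogonal bases
$(\bv_\sigma)$ and $(\be_\tau)_{\tau\ne o}$, where
\[
\|\bv_\sigma\|_{p'}=\exp\big(h_\sigma-(q-p')x_\sigma\big),\qquad
\|\be_\tau\|_{p'}=\exp\big(h_\tau-(q-p')z_\tau\big).
\]
Thus $\bv_\sigma$ has frequency $\exp x_\sigma$, and $\be_\tau$ has frequency
$\exp z_\tau$. Define $L_0\be_\tau:=\bv_\sigma-\bv_\tau$, where $\sigma$ is the
parent of $\tau$. For $p'\le q$ we have $\|\bv_\tau\|_{p'}\le\|\be_\tau\|_{p'}$,
because $z_\tau\le x_\tau$. Moreover
\begin{equation}\label{ratio}
\|\be_\tau\|_{p'}=\|\bv_\sigma\|_{p'}
\exp\big(\mu'x_\tau+(p'-p_1)(z_\tau-x_\sigma)\big).
\end{equation}
For $p'\ge0$ the exponent is at least $(\mu'-\al'p_1)x_\tau$, and
$\mu'>\al'p_1$. So the sum of $\|\bv_\sigma\|_{p'}^2/\|\be_\tau\|_{p'}^2$ over
the children of $\sigma$ is bounded uniformly in $\sigma$. By the
Cauchy--Schwarz inequality, $L_0:\mathcal U_{p'}\to\mathcal V_{p'}$ is bounded,
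uniformly for $0\le p'\le q$. Finally set
\[
\ell:=\mathcal V\oplus\mathcal U\oplus\mathcal U\oplus\cdots,\qquad
L(v,u_1,u_2,\dots):=(L_0u_1,u_2,u_3,\dots),
\]
and $\bv:=(\bv_o,0,0,\dots)$.

\emph{Proof of (a).} Let $x$ be the least power of $\lambda$ exceeding
$\log K$, so that $x\le\lambda\log K$. If $x_\sigma\le\log K$, put
$W_0\bv_\sigma:=\be_\tau$ with $\tau=(\sigma,x)$. Then $z_\tau\le\log K$ and
$\Pi_K\bv_\tau=0$, so $\Pi_KL_0W_0\bv_\sigma=\bv_\sigma$. For $p'\ge p_1$,
formula \eqref{ratio} gives
\[
\|W_0\bv_\sigma\|_{p'}\le K^\mu\max\big\{\|\bv_\sigma\|_{p'},\
K^{\al(p'-p_1)}\|\bv_\sigma\|_{p_1}\big\}.
\]
Distinct basis vectors have orthogonal images. Hence
$W(v,u_1,u_2,\dots):=(0,W_0v,u_1,u_2,\dots)$ is a right inverse of $\Pi_KL$ on
the range of $\Pi_K$, and
\[
\|Wf\|_{\ell_{p'}}\le K^\mu\big(\|f\|_{\ell_{p'}}
+K^{\al(p'-p_1)}\|f\|_{\ell_{p_1}}\big).
\]
For every translate $F$ of $F_0$ we have
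$[g,F]=[g,\PX^\perp F]=(\del_\theta g-\g Lg)\del_w$. So $u=0$ if we choose the
Fourier coefficients of $g$ as
\[
g_0=\g^{-1}Wf_0,\qquad g_l=-(\mathrm il-\g\Pi_KL)^{-1}f_l\quad(l\ne0).
\]
For small $\g$ the last inverse has norm at most $2$ on each $\ell_{p'}$. This
proves (a).

\emph{Proof of (b).} Call $\tau\ne o$ \emph{light} if
$\|\be_\tau\|_p\le\exp(\delta x_\tau)$, and \emph{heavy} otherwise. We claim
that a branch contains at most $1+D/\delta$ consecutive light nodes.

Put $\psi_\sigma:=h_\sigma/x_\sigma\ge0$. Let $\tau$ be a light child of
$\sigma$, and let $t:=z_\tau/x_\tau$, so that $\al'\le t<1$ and $t>0$. By the
definition of $h_\tau$ and by lightness,
\[
\mu'+t\min\{\psi_\sigma,S\}\le\psi_\tau\le Dt+\delta .
\]
Since $D\le S$ and $\delta<\mu'$, the minimum must be $\psi_\sigma$, and
$\psi_\sigma\le D-(\mu'-\delta)/t$. Therefore
\[
\psi_\tau-\psi_\sigma\ge\mu'-(1-t)\psi_\sigma
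\ge\delta+\frac{\mu'-\delta}t-(1-t)D\ge\delta,
\]
by \eqref{delta} and \eqref{inf}. So $\psi$ increases by at least $\delta$ at
each light node, and is at most $D$ at its parent. The claim follows.

Suppose now that some orbit is bounded in $\ell_p$. A weak limit of its time
averages solves $Lw=\e\bv$. Thus some $U=\sum U_\tau\be_\tau\in\mathcal U_p$
solves $L_0U=\e\bv_o$. With $U_o:=\e$, this says that each $U_\sigma$ is the
sum of the $U_\tau$ over the children of $\sigma$. In particular
$|U_\sigma|\le\sum_\tau|U_\tau|$.

Fix $n\ge1$ and iterate this inequality from the root, stopping on each branch
at the first heavy node of depth at least $n$. By the claim, this takes a
bounded number of generations. We obtain
\begin{equation}\label{cut}
\e\le\sum_{\tau\text{ heavy, of depth}\,\ge n}|U_\tau|\qquad\text{for all }n.
\end{equation}
On the other hand, at most $2^j$ nodes have $x_\tau=\lambda^j$. Hence
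\[
\sum_{\tau\text{ heavy}}|U_\tau|\le\|U\|_p
\Big(\sum_j2^j\exp(-2\delta\lambda^j)\Big)^{1/2}<\infty .
\]
The right side of \eqref{cut} therefore tends to zero, a contradiction.
\end{proof}

\subsection{Some comments}

Even for $\al=0$, a truncated right inverse of size $K^\mu$ may cost $4\mu$
derivatives. This is in contrast with \cite{Ho,BH}, where an inverse of order
$\mu$ costs $\mu$. The example uses that only a \emph{right} inverse is
required, as in \cite{CFP}. We do not claim that $\Lambda(\al)$ is optimal for
two-sided inverses or within the Hamiltonian class, nor that the term $\nu+4$
in $\ka_0$ is optimal.

With one condition per scale, the best coefficient in the existence threshold
lies between $\Lambda(\al)$ and $\Sigma(\al)$, and we have not determined it.
For very large $\Delta$, an upper bound on the loss like that of Corollary
\ref{cor}(b) could also be extracted from the estimates of \cite{CFP} by
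interpolation. The new points are the explicit range of $\Delta$ and the
optimality.

We do not treat fields analytic in $\theta$, for which no high norm is needed
\cite[Appendix D]{CFP}. We take the optional auxiliary changes of variables of
\cite[Definition 2.24]{CFP} to be the identity. We also ask for several right
sides in the homological equation instead of one, which costs nothing when it
is deduced from the Mel'nikov conditions. As in \cite{CFP}, the measure of
$\OO_\infty$ must be estimated in each application. In this connection, the
delay changes the coefficients at scale $K_n$ by only $O(\g K_n^{-\ka_0})$ in
low norm, by Theorem \ref{main}(i) and \eqref{c2}. This is less than the size
$\g K_n^{-\mu}$ of the divisors.

\section{Proof of the result}\label{proof}

\subsection{The KAM step}

We normalize the norms by setting
\[
c_p(Z):=\frac{C_p(Z)}{\g\tG},\qquad
\|f\|_-:=\frac{|f|_{p_1}}{\g\tG},\qquad\|f\|_+:=\frac{|f|_{p_2}}{\g\tG}.
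\]
A \emph{letter} is a field $g\in\BB$ with $\Pi_Kg=g$ for some $K$. We measure
it by
\[
|g|_-:=|g|_{p_1+\nu+3}+c_{p_1+2}([g,N_0]),\qquad
|g|_+:=|g|_{q+\nu+1}+c_q([g,N_0]).
\]
As in \cite{CFP}, the bracket $[g,N_0]$ will be estimated through the
homological equation. This makes all constants independent of $\g$.

A \emph{word} $\bg=g_1\cdots g_k$ is a finite sequence of letters. We set
$|\bg|_\pm:=\sum_i|g_i|_\pm$, $H_\bg:=1+|\bg|_+$, and
\begin{gather*}
F_\bg=N_0+G_\bg:=(\Phi^1_{g_k}\circ\dots\circ\Phi^1_{g_1})_*F_0,\\
X_\bg:=\PX F_\bg,\qquad\gA_\bg g:=\PX[g,\PX^\perp F_\bg].
\end{gather*}
The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{words}
There is $\rho_0>0$ such that the following holds for all words $\bg,\bh$ and
letters $g$ with $|\bg\bh g|_-\le\rho_0$.
\begin{itemize}
\item[\rm(a)] $c_{p_1+2}(G_\bg)\le2$, $\ c_q(G_\bg)\le CH_\bg$, and
$c_{p_1+1}(F_{\bg\bh}-F_\bg)\le C|\bh|_-$.
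\item[\rm(b)] $\|X_\bg\|_+\le CH_\bg$ and
$\|\gA_\bg g\|_+\le C(|g|_++H_\bg|g|_-)$. Here $g$ need not be small.
\item[\rm(c)] $\|X_{\bg g}-X_\bg-\PX[g,F_\bg]\|_-\le C|g|_-^2$.
\item[\rm(d)] Let $R:=X_{\bg\bh g}-X_{\bg\bh}-\gA_\bg g$ and
$\vartheta:=|\bh|_-+|g|_-+c_{p_1+1}(X_\bg)$. Then
\[
\|R\|_-\le C\vartheta|g|_-,\qquad
\|R\|_+\le C\big(\vartheta|g|_++H_{\bg\bh}|g|_-\big).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{solver}
Let $|\bg|_-\le\rho_0$ and $K\ge K_0$, and let $\OO$ satisfy the homological
equation for $(F_\bg,K)$. For every $f\in\XX\cap\EE$ there is a letter $g$ with
\begin{gather}
|g|_-\le K^\ka\|f\|_-,\qquad
|g|_+\le K^\ka\Big(\|f\|_++\big(H_\bg+K^{\al\Delta}H_\bg^\beta\big)\|f\|_-\Big),
\label{s1}\\
\|f+\gA_\bg g\|_-\le CK^{-\eta}\|f\|_-
+CK^{-\Delta}\big(\|f\|_++|g|_++H_\bg|g|_-\big).\label{s2}
\end{gather}
Under the assumption of Theorem \ref{unif}, the same holds with
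$\PX[g,F_\bg]$ in place of $\gA_\bg g$.
\end{lemma}

We construct words $\bg_0=\emptyset$ and $\bg_{k+1}=\bg_k\bw_k$, and set
$F_k:=F_{\bg_k}$. With $K_{-1}:=K_0^{1/\chi}$, we require
\begin{alignat}{2}
\|X_{\bg_k}\|_-&\le K_{k-1}^{-a},&\qquad H_{\bg_k}&\le K_{k-1}^b,\label{i1}\\
|\bw_k|_-&\le2K_k^\ka K_{k-1}^{-a},&|\bw_k|_+&\le CK_k^\ka K_{k-1}^b.\label{i2}
\end{alignat}
For $k=0$, \eqref{i1} follows from \eqref{small}. By taking $\tC_*$ large we
may assume that $K_0$ is as large as we wish. Since $a>\ka\chi$, \eqref{i2}
then gives
\begin{equation}\label{sum}
\sum_{k\ge m}|\bw_k|_-\le CK_m^{\ka-a/\chi}\le\rho_0\qquad(m\ge0).
\end{equation}

\begin{proposition}\label{step}
Assume \eqref{i1} for $k\le n$ and \eqref{i2} for $k<n$. Over $\OO_{n+1}$ there
is a word $\bw_n$ such that \eqref{i2} holds for $k=n$ and \eqref{i1} holds for
$k=n+1$.
\end{proposition}

\begin{proof}
Write $K:=K_n$, $M:=K^\ka$, $e:=K_{n-1}^{-a}$ and $H:=K_{n-1}^b$. Let
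$m:=\max\{n-\tm,0\}$ and $\ba:=\bg_m$. By \eqref{c2},
\[
2\zeta:=\chi^{-\tm}(a/\chi-\ka)-\ka>0 .
\]
Fix an integer $J\ge a/\zeta$.

\emph{Preliminary bounds.} Since $K\ge K_m\ge K^{\chi^{-\tm}}$, we have
\begin{equation}\label{p1}
M^2e\le MK_m^{\ka-a/\chi}\le K^{-2\zeta}.
\end{equation}
Next, $H_\ba\le H^{\chi^{-\tm}}$. This is \eqref{i1} if $n\ge\tm$, and
otherwise $H_\ba=1$. So \eqref{c3} gives
\begin{equation}\label{p2}
K^{\al\Delta}H_\ba^\beta\,e\le
K_{n-1}^{\al\chi\Delta+\beta b\chi^{-\tm}-a}\le K_{n-1}^{\Delta-a}=H .
\end{equation}
Finally, split $X_\ba$ at frequency $K_{m-1}$. By (H1), (H2), \eqref{i1} and
Lemma \ref{words}(b),
\begin{equation}\label{p3}
c_{p_1+1}(X_\ba)\le C\big(K_{m-1}\|X_\ba\|_-+K_{m-1}^{1-\Delta}\|X_\ba\|_+\big)
\le CK_{m-1}^{1-a}\le CK_m^{\ka-a/\chi}.
\end{equation}

\emph{The corrections.} Put $f_0:=X_{\bg_n}$. Given $f_j$ with $j<J$, let $g_j$
be the letter provided by Lemma \ref{solver} for the word $\ba$ and the datum
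$f_j$. Define
\begin{equation}\label{fj}
f_{j+1}:=X_{\bg_ng_0\cdots g_j}-X_{\bg_ng_0\cdots g_{j-1}}-\gA_\ba g_j
\ \in\XX\cap\EE .
\end{equation}
Let $C_0\ge1$ be the constant in Lemma \ref{words}(b). We claim that
\begin{equation}\label{inner}
\|f_j\|_-\le K^{-j\zeta}e,\qquad\|f_j\|_+\le C_0H\qquad(0\le j\le J).
\end{equation}
This is true for $j=0$. Suppose that it holds up to some $j<J$. By \eqref{s1}
and \eqref{p2},
\begin{equation}\label{gj}
|g_i|_-\le MK^{-i\zeta}e,\qquad|g_i|_+\le(C_0+2)MH\qquad(i\le j).
\end{equation}
In particular $|g_0\cdots g_j|_-\le2Me$, so the smallness condition of Lemma
\ref{words} is met.

The field $f_{j+1}$ is the remainder $R$ of Lemma \ref{words}(d), for
$\bg=\ba$, $\bh=\bw_m\cdots\bw_{n-1}g_0\cdots g_{j-1}$ and $g=g_j$. By
\eqref{sum}, \eqref{p1} and \eqref{p3} we have $M\vartheta\le CK^{-2\zeta}$. By
\eqref{gj} we have $H_{\ba\bh}\le CMH$. Therefore
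\begin{align*}
\|f_{j+1}\|_-&\le C\vartheta MK^{-j\zeta}e\le CK^{-(j+2)\zeta}e,\\
\|f_{j+1}\|_+&\le C(\vartheta MH+MH\cdot Me)\le CK^{-2\zeta}H .
\end{align*}
For $K_0$ large this proves \eqref{inner}.

\emph{The new error.} Set $\bw_n:=g_0\cdots g_{J-1}$. Then \eqref{gj} gives
\eqref{i2}. By \eqref{c1} we have $\ka+b/\chi<b$, so
\[
H_{\bg_{n+1}}\le CMH=CK^{\ka+b/\chi}\le K^b .
\]
Summing \eqref{fj} over $j$, we get
\[
X_{\bg_{n+1}}=f_J+\sum_{j<J}(f_j+\gA_\ba g_j).
\]
By \eqref{s2}, \eqref{inner} and \eqref{gj},
\begin{equation}\label{last}
\|X_{\bg_{n+1}}\|_-\le K^{-J\zeta-a/\chi}+CK^{-\eta-a/\chi}
+CK^{-\Delta+\ka+b/\chi}.
\end{equation}
All three exponents are strictly less than $-a$, by the choice of $J$, by
\eqref{c4}, and by \eqref{c1} respectively. Hence
$\|X_{\bg_{n+1}}\|_-\le K^{-a}$ for $K_0$ large.
\end{proof}

\subsection{Proof of Theorem \ref{main}: the iterative scheme}

By Proposition \ref{step}, \eqref{i1} and \eqref{i2} hold for all $k$. Let
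$\Phi_{n+1}$ be the composition of the flows of the letters of $\bw_n$. Item
(i) follows from Lemma \ref{words}(a).

By \eqref{sum} and (H4), the radius of the domain stays above $r_0/2$. By
(H5), the $C^2$ distances of the flows from the identity are summable, with
small sum. This holds on bounded sets of the phase spaces modelled on
$\ell_{p_1}$ and on $\ell_{p_1+\nu}$. Thus $\HH_n$ and $\HH_n^{-1}$ converge in
$C^1$ on such sets. Consequently $F_n=(\HH_n)_*F_0$ converges to
$(\HH_\infty)_*F_0$ at every point with $w\in\ell_{p_1+\nu}$. Summing the last
bound in (i), we find
\[
C_{p_1+1}(F_\infty-F_n)\le C\g\tG K_n^{\ka-a/\chi}.
\]
Together with (H2) and the first bound in (i), this proves (ii). In particular
$\iota_\infty$ is invariant for $F_0$.

To prove (iii), let $p=p_1+3+s$ with $0\le s<a-\ka\chi$. Split each letter of
$\bw_n$ at frequency $K_{n-1}$. By (H1) and \eqref{i2},
\[
\sum_{g\in\bw_n}|g|_p\le
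C\big(K_{n-1}^s|\bw_n|_-+K_{n-1}^{s-\Delta}|\bw_n|_+\big)
\le CK_{n-1}^{\ka\chi+s-a},
\]
which is summable in $n$. Apply the inequality in (H5) to the letters of
$\bg_n$ one after another, starting from the last. Doing this first with the
index $p_1$ and then with $p$, we get
\[
\|\HH_n^{-1}\circ\iota_0-\iota_0\|_p\le C\sum_{g\in\bg_n}|g|_p .
\]
This bound is uniform in $n$ and passes to the limit by weak lower
semicontinuity. Since $p_1+3+a-\ka\chi=q-b-\ka\chi$, the proof is complete.
\qed

\subsection{Proof of Theorem \ref{unif}}

Condition \eqref{c2} was used beyond $a>\ka\chi$ only in Proposition
\ref{step}. We replace that proposition by a discrete continuation argument.
The use of continuation in place of Newton steps goes back to Wa\.zewski; see
\cite{ES}.

Keep the notation $K,M,e,H$, and assume $\rho_0\le\rho$. We have $Me\le1$
because $a>\ka\chi$, and $K^{\al\Delta}e\le H$ by \eqref{c3}. Fix a large
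integer $T$ and put $f:=X_{\bg_n}/T$. For $0\le j<T$, let $g_j$ be given by the
last part of Lemma \ref{solver}, for the datum $f$ and the current word
$\ba_j:=\bg_ng_0\cdots g_{j-1}$. Then
\[
|g_j|_-\le\frac{Me}T,\qquad
H_{\ba_{j+1}}-H_{\ba_j}=|g_j|_+\le\frac{CMH+H_{\ba_j}}T .
\]
By the discrete Gronwall inequality, $H_{\ba_j}\le CMH$ with $C$ independent of
$T$. So $\bw_n:=g_0\cdots g_{T-1}$ satisfies \eqref{i2}, and
$H_{\bg_{n+1}}\le K^b$ as before. By Lemma \ref{words}(c) and \eqref{s2},
\[
\|X_{\bg_{n+1}}\|_-\le\sum_{j<T}\big\|f+\PX[g_j,F_{\ba_j}]\big\|_-+\frac CT
\le CK^{-\eta}e+CK^{-\Delta}MH+\frac CT .
\]
For $T$ large this is at most $K^{-a}$, as in \eqref{last}. The rest of the
proof of Theorem \ref{main} is unchanged.

For the last assertion take $\chi=\min\{2,1/\al\}$, with $\ka$ close to $\ka_0$
and $b$ close to $\ka\chi/(\chi-1)$. Then $b+\ka\chi$ is close to
$\Lambda(\al)\ka_0<\Delta$, so $a>\ka\chi$. Conditions \eqref{c3} and
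\eqref{c4} hold as in Corollary \ref{cor}. \qed

\appendix
\section{Estimates along compositions of flows}\label{app}

We write $\Phi^t:=\Phi^t_g$. At most two brackets are taken below. Since $G_0$
is $C^{\tn+2}$-tame, every field to which we apply (H2) is $C^{\tn}$-tame.

\begin{proof}[Proof of Lemma \ref{words}]
We have
\[
G_{\bg g}=\Phi^1_*G_\bg+\int_0^1\Phi^t_*[g,N_0]\,dt .
\]
As long as $c_{p_1+2}(G_\bg)\le2$, (H4) gives
\[
c_{p_1+2}(G_{\bg g})\le c_{p_1+2}(G_\bg)+C|g|_-,\qquad
c_q(G_{\bg g})\le(1+C|g|_-)\,c_q(G_\bg)+C|g|_+ .
\]
Since $c_q(G_0)\le1$, the first two bounds in (a) follow by induction on the
length of the word, for $\rho_0$ small. By (H3) and the definition of
$|g|_\pm$,
\begin{equation}\label{br}
c_{p_1+1}([g,F_\bg])\le C|g|_-,\qquad
c_{q-1}([g,F_\bg])\le C(|g|_++H_\bg|g|_-).
\end{equation}
By (H2), the same holds for $\PX^\perp F_\bg=N_0+\PX^\perp G_\bg$. Now (b)
follows from (H2). The last bound in (a) follows from \eqref{br}, (H4) and
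$F_{\bg g}-F_\bg=\int_0^1\Phi^t_*[g,F_\bg]\,dt$, by summing over the letters of
$\bh$.

For (c) and (d), Taylor's formula gives $R=\PX(Q+[g,Z_2])$, where
\begin{gather*}
Q:=F_{\bg\bh g}-F_{\bg\bh}-[g,F_{\bg\bh}]=\int_0^1(1-t)\,\Phi^t_*[g,Z_1]\,dt,\\
Z_1:=[g,F_{\bg\bh}],\qquad Z_2:=F_{\bg\bh}-F_\bg+X_\bg .
\end{gather*}
By \eqref{br}, (a) and (H2),
\begin{alignat*}{2}
c_{p_1+1}(Z_1)&\le C|g|_-,&\qquad c_{q-1}(Z_1)&\le C(|g|_++H_{\bg\bh}|g|_-),\\
c_{p_1+1}(Z_2)&\le C\vartheta,&c_{q-1}(Z_2)&\le CH_{\bg\bh}.
\end{alignat*}
For $Z=Z_1,Z_2$, (H3) yields
\begin{align*}
c_{p_1}([g,Z])&\le C\,c_{p_1+1}(Z)|g|_-,\\
c_{q-2}([g,Z])&\le C\big(c_{q-1}(Z)|g|_-+c_{p_1+1}(Z)|g|_+\big).
\end{align*}
Hence, by (H4), $c_{p_1}(Q)\le C|g|_-^2$ and
$c_{q-2}(Q)\le C|g|_-(|g|_++H_{\bg\bh}|g|_-)$. Since $q-2=p_2+1$, (H2) gives
(d). The bound on $c_{p_1}(Q)$ with $\bh=\emptyset$ gives (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{solver}]
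Apply Definition \ref{hom} to $\Pi_Kf$. By Lemma \ref{words}(a),
$\Gamma_{p_1}\le C\tG$ and $\Gamma_{p_2}\le C\tG H_\bg$. Put
$B:=\|f\|_++(H_\bg+K^{\al\Delta}H_\bg^\beta)\|f\|_-$. Then \eqref{homlow} and
\eqref{homhigh} give
\begin{alignat*}{2}
|g|_{p_1}&\le C\tG^2K^\mu\|f\|_-,&\qquad\|u\|_-&\le CK^{-\eta}\|f\|_-,\\
|g|_{p_2}&\le C\tG^2K^\mu B,&\|u\|_+&\le C\tG K^\mu B .
\end{alignat*}
Since $N_0$ is diagonal and $\Pi_Kg=g$,
\[
[g,N_0]=\Pi_K\big(u-f-\PX[g,\PX^\perp G_\bg]\big).
\]
By (H1)--(H3),
\begin{align*}
c_{p_1+2}([g,N_0])&\le CK^2\big(\|u\|_-+\|f\|_-+K^{\nu+1}|g|_{p_1}\big),\\
c_q([g,N_0])&\le CK^3\big(\|u\|_++\|f\|_++H_\bg|g|_{p_1}
+K^{\nu+1}|g|_{p_2}\big).
\end{align*}
Also $|g|_{p_1+\nu+3}\le CK^{\nu+3}|g|_{p_1}$ and
$|g|_{q+\nu+1}\le CK^{\nu+4}|g|_{p_2}$. Altogether
\[
|g|_-\le C\tG^2K^{\ka_0}\|f\|_-,\qquad|g|_+\le C\tG^2K^{\ka_0}B,
\]
and \eqref{s1} follows from \eqref{small}. Finally,
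\[
f+\gA_\bg g=u+(1-\Pi_K)(f+\gA_\bg g),
\]
so \eqref{s2} follows from (H1) and Lemma \ref{words}(b). In the setting of
Theorem \ref{unif}, replace $\PX^\perp G_\bg$ by $G_\bg$ throughout and use
\eqref{br}.
\end{proof}

\end{document}
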